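\documentclass[twocolumn,pre,floatfix]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\Aobs}{{\cal A}}
\newcommand{\Bobs}{{\cal B}}
\newcommand{\Amc}{A_{\mathrm{mc}}}
\newcommand{\da}{\Delta_{A}}
\newcommand{\rms}{\mathrm{rms}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Gs}{\Gamma_{\!\ast}}
\newcommand{\stot}{s_{\mathrm{tot}}}
\newcommand{\mref}[1]{(m\ref{#1})}

\begin{document}

\title{Prethermalization and Thermalization under Sparse and Banded Random Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weakly perturbed integrable many-body system may linger near a non-thermal steady state before it thermalizes. We derive this process rigorously for random perturbations with independent matrix elements, which may be sparse and banded. The errors are governed by the size $v$ of a single matrix element relative to the golden-rule rate $\Gamma$, and do not grow with the dimension or the band width. For $v\ll\Gamma$, the bound of order $\sqrt{\Gamma t}$ by Reimann and Dabelow on the deviation from the unperturbed dynamics is replaced by $\Gamma t$, with the optimal coefficient. We also prove the relaxation formula for the decay of the plateau. If neighboring levels are nearly exchangeable, we show that the system is thermal at most instants of every later time window. A large but fixed number of non-zero elements per row suffices for all these results.
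\end{abstract}

\maketitle

Expectation values in an isolated quantum system with many degrees of freedom usually settle down to a steady value \cite{gog16,mor18}. If the system is integrable, this value depends on details of the initial state and differs from the microcanonical one. A weak integrability-breaking perturbation is then expected to produce a relaxation in two steps, known as prethermalization \cite{moe08}: the system first approaches the non-thermal value and only much later the thermal one.

Reimann and Dabelow \cite{rei19} found the first step to be typical when the perturbation is drawn from a random matrix ensemble in the spirit of Deutsch \cite{deu91}. Their main result bounds the mean difference between perturbed and unperturbed expectation values by $2\da\sqrt{\Gamma t}$. Here $\da$ is the range of the observable, $\Gamma$ is the golden-rule rate, and $\hbar=1$. It combines a rigorous inequality with a Breit-Wigner approximation taken from Refs.~\cite{deu91,fyo96} and from numerics. For the second step they appeal to Deutsch's arguments. They emphasize that realistic perturbations are often banded and very sparse, and they conjecture that there is no plateau unless $1/\Gamma$ far exceeds the unperturbed relaxation time.

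A formula for the full time dependence was subsequently obtained, without rigorous error control, in Refs.~\cite{nat19,dab20,dab21}; see also the cavity approach of Ref.~\cite{lun26}. The closest rigorous work is by Erd\H{o}s, Henheik, Reker, and Riabov \cite{erd23}. They prove prethermalization for Wigner matrices, which are neither sparse nor banded, in the limit of infinite dimension followed by weak coupling at fixed $\Gamma t$. At times $t\sim1/\Gamma$, they recover the relaxation formula for observables whose individual diagonal elements are nearly constant. Further results concern matrices with a few dense blocks \cite{erd25} and the eigenvectors of arbitrarily deformed Wigner matrices \cite{cip26}. General comparison theorems \cite{ban23,bra24} do admit sparse matrices with a variance profile. Their errors, however, contain the total variance of a row, which diverges when the band is widened at fixed $\Gamma$.

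Here we determine the perturbed dynamics for arbitrary spectra and variance profiles, with an error that involves neither the dimension nor that total variance. For the translation invariant ensembles of Ref.~\cite{rei19} this yields the optimal bound on the plateau, the law of its decay, and thermalization up to infinite times.

The method is to approximate the wave function by a sum over self-avoiding walks, with amplitudes taken from a deterministic dynamics on a tree. Self-avoiding expansions go back to Feenberg and Anderson \cite{fee48}, and the tree is a Fock space model of Shlyakhtenko's operator-valued semicircular element \cite{shl96}. Non-backtracking walks and trees have been used for the dynamics of band matrices \cite{erd11} and sparse graphs \cite{alt26}. Our contribution is to bound the error of such an ansatz by the number of transitions that actually occur, and to bound that number by the golden rule. All proofs are in the Supplemental Material.

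Let $H=H_0+V$, where $H_0$ has eigenvalues $E_n$ and eigenvectors $|n\rangle$. All matrix elements refer to this basis. For a fixed initial state $\rho$ and a fixed bounded observable $A$, we put $U(t):=e^{-iHt}$ and
\begin{equation}
\Aobs(t):=\tr\{U(t)\rho\,U(t)^\dagger A\},\quad
\Delta(t):=\Aobs(t)-\Aobs_0(t),
\label{def}
\end{equation}
where $\Aobs_0(t)$ belongs to $V=0$. The range $\da$ is the length of the smallest interval containing the spectrum of $A$. An overline denotes the average over $V$, and $\rms[X]:=(\overline{|X|^2})^{1/2}$. The letter $C$ stands for numerical constants, which may change from line to line but depend on nothing.

We assume that the real or complex $V_{mn}$ with $m\geq n$ are independent and satisfy
\begin{equation}
\overline{V_{mn}}=0,\qquad
\overline{|V_{mn}|^4}\leq v^2\,\overline{|V_{mn}|^2}.
\label{mom}
\end{equation}
The parameter $v$ measures the size of the non-zero elements. For instance, (\ref{mom}) holds if $|V_{mn}|\leq v$, however sparse the matrix is. For $m\neq n$ let $s_{mn}:=\overline{|V_{mn}|^2}$, so that $s_{mn}\leq v^2$. The $s_{nn}$ may be chosen freely in $[0,v^2]$. The dimension is arbitrary. If it is infinite, we require that $\stot:=\sup_m\sum_n s_{mn}$ is finite and that $H$ is almost surely essentially self-adjoint on the finite linear combinations of the $|n\rangle$.

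As a measure of the perturbation strength we take any $\Gs>0$ such that
\begin{equation}
\Big|\sum_n\frac{s_{mn}}{E_n-E-i\Gs}\Big|\leq\frac{\Gs}{4}
\label{gstar}
\end{equation}
for all $m$ and all real $E$. The imaginary part of this sum is half the golden-rule rate, smoothed over the energy scale $\Gs$. Its real part is the second-order level shift.

The deterministic prediction is built from the bounded solution of
\begin{equation}
\dot g_m=-iE_mg_m-\sum_n s_{mn}\,g_n\ast g_m,\quad g_m(0)=1,
\label{dyson}
\end{equation}
where $(f\ast h)(t):=\int_0^t du\,f(t-u)h(u)$. It reads
\begin{align}
\Bobs(t)&:=\sum_{mn}\rho_{mn}\,g_m(t)g_n^\ast(t)A_{nm}+\sum_n p_n(t)A_{nn},
\label{pred}\\
p_n(t)&:=\sum_{k\geq1}\ \sum_{n_0,\dots,n_{k-1}}\rho_{n_0n_0}\,s_{n_0n_1}\cdots s_{n_{k-1}n}
\nonumber\\
&\qquad\qquad\times|(g_{n_0}\ast\cdots\ast g_{n_{k-1}}\ast g_n)(t)|^2 .
\label{pn}
\end{align}
The first sum in (\ref{pred}) is the damped unperturbed motion. The second is the contribution of the probability that has been scattered at least once.

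Our first main result is that, for all $t\geq0$,
\begin{equation}
\rms[\Aobs(t)-\Bobs(t)]\leq C\da\,vt\,(1+\Gs t)^2 .
\label{main}
\end{equation}
By Chebyshev's inequality, most individual perturbations thus follow (\ref{pred}) over many lifetimes $1/\Gs$ as soon as $v\ll\Gs$. Nothing is assumed about $H_0$, $\rho$, or $A$ beyond what was stated. In the same generality, we obtain the linear bound
\begin{equation}
\rms[\Delta(t)]\leq C\da\,(\Gs+v)\,t .
\label{lin1}
\end{equation}
The term $vt$ cannot be improved. To see this, take two degenerate levels, a diagonal $V$ with elements $\pm v$, the state $(|1\rangle+|2\rangle)/\sqrt2$, and the Pauli matrix $A=\sigma_y$. Then $\Bobs=\Aobs_0$ and $\rms[\Delta(t)]=|\sin 2vt|/\sqrt2$.

From now on we adopt the translation invariant setting of Ref.~\cite{rei19}. Thus $E_n=nD$ for all integers $n$, and the distribution of $V_{mn}$ depends only on $m-n$. We write $s_{mn}=\sigma^2F_{|m-n|}$ and assume $1=F_0=F_1\geq F_2\geq\cdots$ and $\sum_k kF_k<\infty$. Essential self-adjointness then holds automatically. The golden-rule rate and the band width are
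\begin{equation}
\Gamma:=\frac{2\pi\sigma^2}{D},\qquad
\frac1W:=\frac1D\sum_{k\geq1}\frac{(1-F_k)^2}{k^2}.
\label{gw}
\end{equation}
For Gaussian elements, $v\ll\Gamma$ is equivalent to $\sigma\gg D$, which is the condition for thermalization proposed in Ref.~\cite{rei19}.

In this setting $g_n(t)=e^{-iE_nt}g(t)$, where $g$ is real and
\begin{equation}
\dot g=-(\kappa g)\ast g,\qquad
\kappa(t):=\sigma^2\sum_{k\in\mathbb Z}F_{|k|}\cos(kDt).
\label{volt}
\end{equation}
This is the discrete version of the equation found by Dabelow and Reimann \cite{dab21}. For $0\leq t\leq\pi/D$ we show that
\begin{equation}
|g(t)-e^{-\Gamma t/2}|\leq C\sqrt{(1+\Gamma t)\,\Gamma/W}.
\label{expo}
\end{equation}
Moreover, (\ref{main}) and (\ref{lin1}) sharpen to
\begin{align}
\rms[\Aobs(t)-\Bobs(t)]&\leq C\da\,vt\,(1+\Gamma t),
\label{main2}\\
\rms[\Delta(t)]&\leq\da\,(\Gamma+Cv)\,t .
\label{lin2}
\end{align}

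Eq.~(\ref{lin2}) is our second main result. For $v\ll\Gamma$, it guarantees a small relative accuracy $x$ up to times close to $x/\Gamma$, compared with $x^2/4\Gamma$ in Ref.~\cite{rei19}, and it involves no approximation. The coefficient of $\Gamma t$ is optimal. Indeed, for $\rho=A=|0\rangle\langle0|$ one has $\Bobs=g^2+p_0$ with $p_0\leq v^2t^2$. Hence $|\Delta(t)|$ tends to $1-e^{-\Gamma t}$ as $v/\Gamma$ and $\Gamma/W$ tend to zero at fixed $\Gamma t$.

To describe the decay of the plateau, we need a well-defined microcanonical value $\Amc$. Suppose that $\rho$ populates only levels in a bounded interval $I$. Let $\Amc$ lie in the range of $A$, and let $\ell$, $\Omega$, and $\epsilon$ be such that
\begin{equation}
\Big|\frac1\ell\sum_{j=1}^{\ell}A_{n+j,n+j}-\Amc\Big|\leq\epsilon\,\da
\label{mc}
\end{equation}
whenever $E_n$ is within distance $\Omega$ of $I$. The individual $A_{nn}$ may fluctuate over the whole range of $A$, as they may in an integrable system.

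Our third main result is the relaxation formula of Refs.~\cite{dab20,dab21} with a rigorous error bound:
\begin{multline}
\rms\big[\Aobs(t)-\Amc-g(t)^2\,(\Aobs_0(t)-\Amc)\big]\\
\leq C\da\Big[\epsilon+\frac{\Gamma+v}{\Omega}+(v+\ell D)\,t\,(1+\Gamma t)\Big].
\label{relax}
\end{multline}
It holds for any ratio $\Gamma/W$. Equal level spacing is inessential here, because shifting each level by at most $x$ changes $\Aobs(t)$ and $\Aobs_0(t)$ by at most $\da xt$ (Duhamel's formula; compare Ref.~\cite{rei19}).

Let $\epsilon$, $\Gamma/\Omega$, $\ell D/\Gamma$, $v/\Gamma$, and $\Gamma/W$ be small, and suppose that $\Aobs_0(t)$ has reached a non-thermal value $A_{\rm eq}$ after a time $t_{\rm rel}$. For $t\geq t_{\rm rel}$ and moderate $\Gamma t$, Eqs.~(\ref{expo}) and (\ref{relax}) give $\Aobs(t)-\Amc\simeq e^{-\Gamma t}(A_{\rm eq}-\Amc)$. A plateau at $A_{\rm eq}$ therefore appears if and only if $\Gamma t_{\rm rel}\ll1$. In this regime, the conjecture of Ref.~\cite{rei19} is thus correct.

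The bound (\ref{relax}) becomes void at times of order $(v\Gamma)^{-1/2}$ at the latest, so it does not exclude a later departure from equilibrium. To exclude it, we assume, as in Ref.~\cite{rei19}, that $V_{mn}$ and $-V_{mn}$ are equally distributed for $m\neq n$. Let $\mathbb P$ be the distribution of the matrix $H$, and let $\mathbb P^{m,n}$ be its distribution after the labels $m$ and $n$ have been exchanged. With the total variation norm, we define
\begin{align}
\theta&:=\max_{1\leq j\leq\ell}\|\mathbb P^{0,j}-\mathbb P\|,
\label{theta}\\
\lambda(T)&:=\frac1T\int_0^Tdt\,|g(t)|+\sqrt{vT(1+\Gamma T)} .
\label{lambda}
\end{align}
Our fourth main result is that, for every $t_0\geq0$ and $T>0$,
\begin{multline}
\frac1T\int_{t_0}^{t_0+T}\!dt\ \overline{|\Aobs(t)-\Amc|^2}\\
\leq C\da^2\Big[\epsilon+\theta+\frac{\Gamma+v}{\Omega}+\sqrt{\lambda(T)}\Big].
\label{late}
\end{multline}
The right hand side does not depend on $t_0$, so it also bounds the infinite-time average. By (\ref{expo}), $\lambda(T)$ becomes arbitrarily small if one first chooses $\Gamma T$ large and then $v/\Gamma$ and $\Gamma/W$ small. The initial state may be any pure or mixed state in $I$.

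As an example, let $V_{mn}=\pm v$ with probability $q/2$ each if $0<|m-n|\leq B$, and let all other off-diagonal elements vanish. The $V_{nn}$ are uniform in $[-v,v]$. A row has on average $K:=2Bq$ non-zero off-diagonal elements, and
\begin{equation}
\Gamma=\frac{\pi Kv^2}{BD},\quad W\geq BD,\quad
\theta\leq 8\ell q+\frac{2\ell D}{v}.
\label{ex}
\end{equation}
For $v=BDK^{-3/4}$, both $v/\Gamma$ and $\sqrt{\Gamma/W}$ are at most of order $K^{-1/4}$. Both $\theta$ and $\ell D/\Gamma$ vanish as $\ell/B\to0$ at fixed $K$, where $B$ should be thought of as exponentially large in the system size. Prethermalization followed by lasting thermalization therefore occurs with any desired accuracy for a sufficiently large constant $K$. Yet a fraction of about $e^{-K}$ of the $|n\rangle$ remain exact eigenvectors of $H$. No argument that requires all eigenvectors to be delocalized or thermal can cover this case.

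In summary, the two-step relaxation has been proved for sparse and banded perturbations whose individual elements are small compared with the golden-rule rate. Some limitations remain. We assume independent elements in the eigenbasis of $H_0$, and do not prove that any specific few-body perturbation is typical. Our bounds are in mean square; for Wigner matrices, Refs.~\cite{erd23,cip26} provide much stronger probability estimates. Finally, (\ref{late}) concerns most instants of a window rather than all, and is useful only if $\theta$ is small, which requires fluctuating diagonal elements.

\clearpage
\onecolumngrid
\begin{center}
{\bf\large SUPPLEMENTAL MATERIAL}
\end{center}
\twocolumngrid
\setcounter{equation}{0}

Equation numbers with the prefix ``m'' refer to the main text.

Sec.~\ref{s1} introduces the dynamics on the tree and bounds the number of transitions.

Sec.~\ref{s2} proves Eqs.~\mref{main} and \mref{lin1}.

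Sec.~\ref{s3} proves Eqs.~\mref{volt}--\mref{lin2}.

Sec.~\ref{s4} proves Eq.~\mref{relax}.

Sec.~\ref{s5} proves Eqs.~\mref{late} and \mref{ex}.

\section{Dynamics on the tree of walks}
\label{s1}

\subsection{Amplitudes}

A walk of length $k\geq0$ is a sequence $w=(n_0,\dots,n_k)$ of level indices. We write $w^-$ for the walk without its last step, and $wn$ for the walk prolonged by $n$. On the Hilbert space with orthonormal basis $|w)$, define
\begin{equation}
\mathsf H|w):=E_{n_k}|w)+\sqrt{s_{n_kn_{k-1}}}\,|w^-)+\sum_n\sqrt{s_{n_kn}}\,|wn),
\end{equation}
where the middle term is absent for $k=0$. The part that prolongs walks has norm $\sqrt{\stot}$, and the part that shortens them is its adjoint. Hence $\mathsf H$ is self-adjoint. The walks starting at $n$ form a tree and span an invariant subspace, on which $\mathsf H$ acts as an operator $\mathsf H_n$. We put
\begin{align}
a_w(t)&:=(w|e^{-i\mathsf Ht}|n_0),\\
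g_n(t)&:=(n|e^{-i\mathsf Ht}|n)=\int\mu_n(dE)\,e^{-iEt},
\end{align}
where $\mu_n$ is a probability measure. The amplitudes obey
\begin{equation}
i\dot a_w=E_{n_k}a_w+\sqrt{s_{n_kn_{k-1}}}\,a_{w^-}+\sum_n\sqrt{s_{n_kn}}\,a_{wn}.
\label{ode}
\end{equation}

The walks that begin with $wn$ form a copy of the tree rooted at $n$, attached to the rest by a single bond. By Duhamel's formula for this bond, the component of $e^{-i\mathsf Ht}|n_0)$ on that branch is
\begin{equation}
-i\sqrt{s_{n_kn}}\int_0^tdu\,a_w(u)\,e^{-i\mathsf H_n(t-u)}|n).
\label{branch}
\end{equation}
In particular,
\begin{equation}
a_{wn}=-i\sqrt{s_{n_kn}}\;g_n\ast a_w .
\label{conv}
\end{equation}
Together with (\ref{ode}), this shows that the $g_n$ solve \mref{dyson}. By Gronwall's inequality, there is no other solution that is bounded uniformly in $n$.

By unitarity, $\rho_{n_0n_0}|a_w(t)|^2$ is a probability distribution on the walks. We denote averages with respect to it by $\langle\cdots\rangle_t$. By (\ref{conv}), $p_n(t)$ in \mref{pn} is the probability of the walks with $k\geq1$ that end at $n$. Therefore
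\begin{equation}
\sum_n\rho_{nn}|g_n(t)|^2+\sum_np_n(t)=1 .
\label{norm}
\end{equation}
Let $P_{nm}(t)$ be the sum of $|a_w(t)|^2$ over the walks with $k\geq1$ from $m$ to $n$. Eq.~(\ref{conv}) gives $|a_{wn}(t)|^2\leq v^2t\int_0^t|a_w|^2$. Summing over all $w$ that start at $m$, we find
\begin{equation}
P_{nm}(t)\leq v^2t^2,\qquad\sum_nP_{nm}(t)\leq1 .
\label{Pnm}
\end{equation}

\subsection{Number of transitions}

Let $\gamma(t)$ be the smallest constant such that
\begin{equation}
\sum_ns_{mn}\!\int\!\mu_n(dE)\,\Big|\!\int_0^t\!du\,e^{iEu}\phi(u)\Big|^2
\leq\gamma(t)\!\int_0^t\!|\phi|^2
\label{gamma}
\end{equation}
for all $m$ and $\phi$. This is a finite-time version of Kato smoothness \cite{kat66}. Clearly $\gamma(t)\leq\stot t$, and $\gamma$ is non-decreasing. Splitting the time interval into $j$ equal parts and using the Cauchy-Schwarz inequality gives
\begin{equation}
\gamma(jt)\leq j\,\gamma(t),\qquad j=1,2,\dots
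\label{subadd}
\end{equation}

The squared norm of (\ref{branch}), summed over $n$, is the left hand side of (\ref{gamma}) with $m=n_k$ and $\phi=a_w$. Let $q_j(u)$ be the probability that $k\geq j$ at time $u$. Summing over all walks $w$ of length $j$, we obtain for $u\leq t$
\begin{equation}
q_{j+1}(u)\leq\gamma(t)\int_0^udu'\,[q_j(u')-q_{j+1}(u')].
\end{equation}
The bracket is the probability that $k=j$. We now sum over $j\geq0$, once with weight $1$ and once with weight $2j$. This yields, for $u\leq t$,
\begin{equation}
\langle k\rangle_u\leq\gamma(t)\,u,\qquad
\langle k(k-1)\rangle_u\leq[\gamma(t)\,u]^2 .
\label{jumps}
\end{equation}

\subsection{Evaluation of $\gamma(t)$}

For $z=E+i\eta$ with $\eta>0$, let
\begin{equation}
M_n(z):=\int\frac{\mu_n(dE')}{E'-z},\quad\Sigma_m(z):=\sum_ns_{mn}M_n(z).
\end{equation}
Let $M_n^0(z):=1/(E_n-z)$, and let $\Sigma_m^0$ be the corresponding sum. The Laplace transform of \mref{dyson} is $1/M_n=E_n-z-\Sigma_n$, so that $M_n-M_n^0=M_n\Sigma_nM_n^0$. Put $L(\eta):=\sup_{m,E}|\Sigma_m(E+i\eta)|$.

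By \mref{gstar} and the maximum principle, $|\Sigma_m^0|\leq\Gs/4$ for all $\eta\geq\Gs$. Moreover $|M_n|^2\leq{\rm Im}\,M_n/\eta$, and likewise for $M_n^0$. The Cauchy-Schwarz inequality thus gives
\begin{equation}
|\Sigma_m-\Sigma_m^0|\leq\frac{L(\eta)}{\eta}\sqrt{{\rm Im}\,\Sigma_m\;{\rm Im}\,\Sigma_m^0}.
\end{equation}
For $\eta\geq\Gs$, the quantity $x:=L(\eta)/\Gs$ therefore satisfies $x\leq1/4+x^{3/2}/2$, which excludes $x=1/2$. Since $|\partial_z\Sigma_m|\leq\stot/\eta^2$, it depends continuously on $\eta$, and it vanishes as $\eta\to\infty$. Hence $L(\Gs)\leq\Gs/2$.

The kernel $\kappa_m:=\sum_ns_{mn}g_n$ satisfies $\Sigma_m(z)=i\int_0^\infty du\,e^{izu}\kappa_m(u)$. We apply Plancherel's theorem to $e^{-\Gs u}(\kappa_m\ast\phi)(u)$. For $t\leq1/\Gs$ this gives, in the norm of $L^2[0,t]$,
\begin{equation}
\|\kappa_m\ast\phi\|\leq(e\Gs/2)\,\|\phi\| .
\label{planch}
\end{equation}
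The left hand side of (\ref{gamma}) equals $2\,{\rm Re}\int_0^t\phi^\ast(\kappa_m\ast\phi)$, so $\gamma(1/\Gs)\leq e\Gs$. With (\ref{subadd}) we conclude that
\begin{equation}
\gamma(t)\leq e\Gs(1+\Gs t)\quad\mbox{for all }t\geq0 .
\label{gbound}
\end{equation}
Integrating \mref{dyson} and applying (\ref{planch}) to $\phi=g_m$, we also obtain
\begin{equation}
|g_m(t)-e^{-iE_mt}|\leq e\Gs t/2\quad\mbox{for }t\leq1/\Gs .
\label{gshort}
\end{equation}

\section{Derivation of Eqs.~($\mbox{m}$\ref{main}) and ($\mbox{m}$\ref{lin1})}
\label{s2}

Fix $t$. The goal of this section is the inequality
\begin{equation}
\rms[\Aobs(t)-\Bobs(t)]\leq C\da\delta,\quad
\delta:=5vt\,[1+\gamma(t)t].
\label{goal}
\end{equation}
By (\ref{norm}), adding a constant to $A$ does not change $\Aobs-\Bobs$. We may thus assume $\|A\|\leq1$ and drop $\da$. Both $\Aobs$ and $\Bobs$ are linear in $\rho$ and continuous in the trace norm. It therefore suffices to treat a pure state $\psi=\sum_nc_n|n\rangle$ with finitely many $c_n\neq0$. We may also assume $\delta\leq1$, since otherwise (\ref{goal}) is trivial. The dimension is finite until Sec.~\ref{s24}.

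\subsection{The trial wave function}

Let ${\cal W}$ be the finite set of walks with pairwise different indices and with $s_{n_jn_{j-1}}>0$ at every step. Put $\xi_{nm}:=V_{nm}/\sqrt{s_{nm}}$ and $\xi_w:=\xi_{n_kn_{k-1}}\cdots\xi_{n_1n_0}$, with $\xi_w:=1$ for $k=0$. We define
\begin{equation}
\varphi(u):=\sum_{w\in{\cal W}}c_{n_0}\,a_w(u)\,\xi_w\,|n_k\rangle ,
\label{trial}
\end{equation}
so that $\varphi(0)=\psi$. We compute the residual $r:=H\varphi-i\dot\varphi$ with the help of (\ref{ode}).

The terms with $E_{n_k}$ cancel. The operator $V$ moves the end point $n_k$ to some level $n$. If $n$ has not been visited, the result cancels the middle term of (\ref{ode}) for the walk $wn$. If $n=n_{k-1}$, we combine it with the contribution of $w$ to the last term of (\ref{ode}) for $w^-$. What remains is $r=r_1+r_2+r_3$ with
\begin{align}
r_1&=\!\!\sum_{w\in{\cal W},\,k\geq1}\!\!c_{n_0}a_w\,\xi_{w^-}\sqrt{s_{n_kn_{k-1}}}
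\nonumber\\
&\qquad\qquad\times(|\xi_{n_kn_{k-1}}|^2-1)\,|n_{k-1}\rangle,\\
r_2&=\sum_{w\in{\cal W}}\ \sum_{j\neq k-1}c_{n_0}a_w\,\xi_w\,V_{n_jn_k}|n_j\rangle,\\
r_3&=-\sum_{w\in{\cal W}}c_{n_0}\,\xi_w\sum_{j=0}^k\sqrt{s_{n_kn_j}}\,a_{wn_j}\,|n_k\rangle .
\label{r3}
\end{align}
In $r_2$, the index $j$ runs over $0,\dots,k$ with $k-1$ omitted.

Call an unordered pair $e=\{m,n\}$ an edge, where $m=n$ is allowed, and write $V_e$ for the corresponding element. Each summand above is a basis vector times a product of independent factors with zero mean, one for each edge in some set $S$. Summands with different $S$ are therefore orthogonal on average, and so are summands with different basis vectors.

Given $S$ and the basis vector, there are at most two summands:
\begin{itemize}
\item In $r_1$, the set $S$ is a path, which has two orientations.
\item In $r_2$, it is a cycle through the given level $n_j$, possibly with a path attached at $n_j$. The cycle has two orientations, or one if it is the single edge $\{n_k,n_k\}$. The closing edge $\{n_j,n_k\}$ is not a step of $w$, because $j\neq k-1$.
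\item In $r_3$, where we regard the sum over $j$ as one coefficient, $S$ and the end point determine $w$.
\end{itemize}

Let a superscript $e$ indicate that $V_e$ has been replaced by an independent copy $V_e'$. For a random vector $X=\sum_SX_S$ of the above type, orthogonality gives
\begin{equation}
\|X\|_\ast^2:=\overline{\|X\|^2}+\frac12\sum_e\overline{\|X-X^e\|^2}
=\sum_S(1+|S|)\overline{\|X_S\|^2}.
\end{equation}
From \mref{mom} we have $s_{mn}\overline{(|\xi_{mn}|^2-1)^2}\leq v^2$ and $\overline{|V_{mn}|^2}\leq v^2$. In $r_3$ we bound the squared sum over $j$ by $(k+1)v^2\sum_n|a_{wn}|^2$. At time $u$, this yields
\begin{align}
\|r_1\|_\ast^2&\leq2v^2\langle k+1\rangle_u,\nonumber\\
\|r_2\|_\ast^2&\leq2v^2\langle(k+1)(k+2)\rangle_u,\nonumber\\
\|r_3\|_\ast^2&\leq v^2\langle k^2\rangle_u .
\end{align}
With (\ref{jumps}) it follows for $u\leq t$ that
\begin{equation}
\|r(u)\|_\ast\leq(\sqrt2+2+1)\,v\,[1+\gamma(t)t]\leq\delta/t .
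\end{equation}

We define the non-negative random variables $R$ and $\varrho_e$ by
\begin{equation}
R^2:=t\int_0^t\!du\,\|r\|^2,\quad
\varrho_e^2:=t\int_0^t\!du\,\|r-r^e\|^2 .
\end{equation}
Then $|R-R^e|\leq\varrho_e$ and
\begin{equation}
\overline{R^2}+\frac12\sum_e\overline{\varrho_e^2}\leq\delta^2 .
\label{Rbound}
\end{equation}
Since $i\dot\varphi=H\varphi-r$, Duhamel's formula gives
\begin{equation}
\|U(u)\psi-\varphi(u)\|\leq R\quad\mbox{for all }u\leq t .
\label{approx}
\end{equation}

\subsection{Evaluation of the average}

Let $f:=\langle\varphi(t)|A|\varphi(t)\rangle$. By (\ref{approx}),
\begin{equation}
|f-\Aobs(t)|\leq2R+R^2 .
\label{fA}
\end{equation}
Two walks $w,w'\in{\cal W}$ contribute to $\overline f$ only if they have the same edges. There are three possibilities.

If both have length zero, we obtain the first sum in \mref{pred}.

If $w=w'$ and $k\geq1$, we obtain the second sum in \mref{pred}, except that the walks outside ${\cal W}$ are missing. Their total probability is $1-\overline{\|\varphi(t)\|^2}$. This is at most $2\delta$, because $\overline{\|\varphi(t)\|^2}\geq(1-\delta)^2$ by (\ref{Rbound}) and (\ref{approx}).

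Finally, $w'$ may be the reverse of $w$. By the Cauchy-Schwarz inequality and (\ref{Pnm}), these terms are bounded by
\begin{multline}
\sum_{mn}|c_mc_nA_{mn}|\sqrt{P_{nm}P_{mn}}\\
\leq vt\Big[\sum_{mn}|c_nA_{mn}|^2\Big]^{\frac12}\Big[\sum_{mn}|c_m|^2P_{nm}\Big]^{\frac12}\leq vt .
\end{multline}
Altogether $|\overline f-\Bobs(t)|\leq3\delta$, and with (\ref{fA}),
\begin{equation}
|\overline{\Aobs(t)}-\Bobs(t)|\leq6\delta .
\label{mean}
\end{equation}

\subsection{Evaluation of the fluctuations}

Put $\tilde f:=\max(1-R,0)\,f$. Distinguishing $R<1$ and $R\geq1$ in (\ref{fA}), we find
\begin{equation}
|\tilde f-\Aobs(t)|\leq4R .
\label{cut}
\end{equation}
The Efron-Stein inequality \cite{ste86} states that the variance of a square integrable function $\tilde f$ of independent variables is at most $\frac12\sum_e\overline{(\tilde f-\tilde f^e)^2}$. Since $V_e$ and $V_e'$ play symmetric roles, it follows that
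\begin{equation}
{\rm Var}\,\tilde f\leq\sum_e\overline{\chi_e\,(\tilde f-\tilde f^e)^2},
\label{es}
\end{equation}
where $\chi_e$ is the indicator of the event $|V_e|\leq|V_e'|$.

If $R<1$, then $\|\varphi(u)\|\leq2$ for $u\leq t$, and $|f|\leq4$. The same holds with superscripts $e$. Hence $|\tilde f-\tilde f^e|\leq4\varrho_e$ unless both $R<1$ and $R^e<1$. In that remaining case, which we now consider,
\begin{equation}
|\tilde f-\tilde f^e|\leq4\varrho_e+|f-f^e| .
\end{equation}

Let $X_e:=V^e-V$, which has norm $x_e:=|V_e'-V_e|$, and let $d_e:=\varphi^e-\varphi$. Subtracting the equations of motion gives
\begin{equation}
d_e(t)=-i\int_0^t\!du\,U(t-u)\,[X_e\varphi^e-r^e+r](u).
\label{de}
\end{equation}
Thus $\|d_e(t)\|\leq2x_et+\varrho_e$. Since also $\|d_e(t)\|\leq4$, we have $\|d_e(t)\|^2\leq2x_et\|d_e(t)\|+4\varrho_e$. Next, we use
\begin{equation}
f^e-f=2\,{\rm Re}\langle\varphi(t)|A|d_e(t)\rangle+\langle d_e(t)|A|d_e(t)\rangle
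\end{equation}
and insert (\ref{de}), with $\varphi^e=\varphi+d_e$, into the first term. The result is
\begin{multline}
|f^e-f|\leq2|\tr\{X_eJ\}|+4x_e\int_0^tdu\,\|d_e(u)\|\\
+2x_et\,\|d_e(t)\|+8\varrho_e,
\label{four}
\end{multline}
where
\begin{equation}
J:=\int_0^tdu\,|\varphi(u)\rangle\langle\varphi(t)|\,A\,U(t-u).
\end{equation}

We bound the contributions of these terms to (\ref{es}) in turn. The terms $\varrho_e$ contribute at most $C\delta^2$ by (\ref{Rbound}).

For $e=\{m,n\}$ and $\chi_e=1$, we have $|\tr\{X_eJ\}|\leq2|V_e'|(|J_{mn}|+|J_{nm}|)$. The variable $V_e'$ is independent of $J$ and $R$, and $\sum_{mn}|J_{mn}|^2\leq16t^2$ when $R<1$. The first term thus contributes at most $Cv^2t^2$.

Finally, $d_e$ is a sum over the walks in ${\cal W}$ that use the edge $e$, and it vanishes if there are none. Two different such walks with the same end point differ in some edge other than $e$. They remain orthogonal after multiplication by $x_e$. Since $\overline{x_e^4}\leq16v^2s_{mn}$, we obtain
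\begin{equation}
\sum_e\overline{x_e^2\,\|d_e(u)\|^2}\leq16v^2\langle k\rangle_u\leq16v^2\gamma(t)t .
\end{equation}
The second and third terms in (\ref{four}) therefore contribute at most $Cv^2t^2\gamma(t)t$.

Hence ${\rm Var}\,\tilde f\leq C\delta^2$. Together with (\ref{Rbound}), (\ref{mean}), and (\ref{cut}), this proves (\ref{goal}).

\subsection{Infinite matrices and conclusion}
\label{s24}

If the dimension is infinite, we restrict $H$ and ${\cal W}$ to a finite set $\Lambda$ of levels that supports $\psi$, but keep the amplitudes $a_w$ of the full tree. The only change is an additional residual $r_4$. It has the form (\ref{r3}), with the sum over the visited levels $n_j$ replaced by a sum over $n\notin\Lambda$. As before,
\begin{equation}
\|r_4(u)\|_\ast^2\leq\stot\,\langle k\,\mathbf 1_{n_k\notin\Lambda}\rangle_u .
\end{equation}
By (\ref{jumps}) and dominated convergence, its time integral tends to zero as $\Lambda$ exhausts all levels. The restricted Hamiltonians converge to $H$ on a core, so their propagators converge strongly to $U(t)$ (Theorems VIII.25 and VIII.21 of Ref.~\cite{ree80}). Thus (\ref{goal}) carries over. So does the following consequence of (\ref{approx}) for $\psi=|n\rangle$, where $\langle n|\varphi(t)\rangle=g_n(t)$:
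\begin{equation}
|\overline{U_{nn}(t)}-g_n(t)|\leq\delta .
\label{Unn}
\end{equation}

Eq.~\mref{main} follows from (\ref{goal}) and (\ref{gbound}). For $t\leq1/\Gs$ and $\|A\|\leq1$, Eq.~(\ref{gshort}) shows that the first sum in \mref{pred} differs from $\Aobs_0(t)$ by at most $e\Gs t$. With (\ref{norm}) it also gives $\sum_np_n\leq e\Gs t$. This proves \mref{lin1} for $t\leq1/\Gs$. For larger $t$ it is trivial, since $|\Delta(t)|\leq\da$.

\section{Derivation of Eqs.~($\mbox{m}$\ref{volt})--($\mbox{m}$\ref{lin2})}
\label{s3}

From here on we work in the translation invariant setting. Note that $\sigma\leq v$.

\subsection{Self-adjointness}

Let $\Pi_N$ project onto the levels $|n|\leq N$. The squared Hilbert-Schmidt norm of $\Pi_NV(1-\Pi_N)$ has an average of at most $2\sigma^2\sum_kkF_k$. By Fatou's lemma, it almost surely stays bounded along some sequence $N\to\infty$. If a normalizable vector $\phi$ solves $H^\dagger\phi=\pm i\phi$, then
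\begin{equation}
\|\Pi_N\phi\|^2=\big|{\rm Im}\,\langle\phi|\Pi_NV(1-\Pi_N)|\phi\rangle\big| .
\end{equation}
The right hand side tends to zero along that sequence, so $\phi=0$. Hence $H$ is essentially self-adjoint.

\subsection{The linear bound}

The tree rooted at $n$ is a translate of the tree rooted at $0$, with all energies raised by $E_n$. Thus $g_n(t)=e^{-iE_nt}g(t)$, and \mref{dyson} turns into \mref{volt}. Since $\kappa$ is real and the solution is unique, $g$ is real. It follows that
\begin{equation}
\Bobs=g^2\Aobs_0+\sum_np_nA_{nn},\qquad\sum_np_n=1-g^2 .
\label{Btoe}
\end{equation}

Each $\mu_n$ is $\mu_0$ shifted by $nD$. For $t\leq2\pi/D$, Parseval's identity gives
\begin{equation}
\sum_n\Big|\int_0^tdu\,e^{i(nD+E)u}\phi(u)\Big|^2=\frac{2\pi}{D}\int_0^t|\phi|^2
\end{equation}
for every $E$. Hence $\gamma(2\pi/D)\leq\Gamma$, and (\ref{subadd}) yields $\gamma(t)\leq\Gamma+\sigma^2t$ for all $t$. With (\ref{jumps}),
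\begin{equation}
1-g(t)^2\leq\langle k\rangle_t\leq\gamma(t)t\leq\Gamma t+v^2t^2 .
\label{surv}
\end{equation}
For $vt\leq1$, Eq.~\mref{main2} now follows from (\ref{goal}). For $vt>1$ it is trivial.

By (\ref{Btoe}), $|\Bobs-\Aobs_0|\leq\da(1-g^2)$. Together with (\ref{surv}) and \mref{main2}, this proves \mref{lin2} for $(\Gamma+v)t\leq1$. For larger $t$ it is again trivial.

\subsection{Exponential decay}

Let $b(u):=\int_0^u\kappa-\Gamma/2$. For $0<u<2\pi/D$ we have $u+2\sum_{k\geq1}\sin(kDu)/kD=\pi/D$. Hence
\begin{equation}
b(u)=-2\sigma^2\sum_{k\geq1}(1-F_k)\frac{\sin(kDu)}{kD},
\end{equation}
and \mref{gw} gives
\begin{equation}
\int_0^{\pi/D}b^2=\frac{\Gamma^2}{2\pi W}=:\omega .
\end{equation}
We insert $\kappa=\dot b$ in \mref{volt} and integrate by parts, using $b(0)=-\Gamma/2$:
\begin{equation}
\dot g(t)+\frac\Gamma2g(t)=-b(t)g(t)+\int_0^t\!du\,b(u)\,\partial_u[g(u)g(t-u)].
\label{parts}
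\end{equation}

Let $t\leq\pi/D$, and let $G$ be the norm of $\dot g$ in $L^2[0,t]$. Up to time $t$, the last integral is bounded by $2\sqrt\omega\,G$. Therefore $G\leq\Gamma\sqrt t/2+\sqrt\omega+2\sqrt{\omega t}\,G$. If $\omega t\leq1/16$, this implies $G\leq\Gamma\sqrt t+2\sqrt\omega$. Solving (\ref{parts}) by variation of constants then gives
\begin{equation}
|g(t)-e^{-\Gamma t/2}|\leq\sqrt{\omega/\Gamma}+4\sqrt{\omega t}+8\omega/\Gamma .
\end{equation}
This proves \mref{expo} if $\omega t\leq1/16$ and $\omega\leq\Gamma$. In all other cases \mref{expo} holds because its left hand side is at most $2$.

\section{Derivation of Eq.~($\mbox{m}$\ref{relax})}
\label{s4}

In this section and the next, we subtract $\Amc$ from $A$ and divide by $\da$. Thus $\Amc=0$ and $\|A\|\leq1$. We write $\hat A_n$ for the average over $j$ in \mref{mc}, and call a level far if its distance from $I$ exceeds $\Omega$.

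\subsection{Energy conservation at all times}

Define the shift ${\cal S}$ by $({\cal S}H)_{m+1,n+1}:=H_{mn}+D\delta_{mn}$. It preserves $\mathbb P$. If functions $\Phi_{mn}(H)\geq0$ satisfy $\Phi_{m+1,n+1}({\cal S}H)=\Phi_{mn}(H)$, then $\overline{\Phi_{n0}}=\overline{\Phi_{0,-n}}$, and so
\begin{equation}
\sum_n\overline{\Phi_{n0}}=\sum_n\overline{\Phi_{0n}} .
\label{mtp}
\end{equation}
This is the simplest case of the mass transport principle \cite{ald07}.

Let $Q:=U(u)-e^{-iH_0u}$. Since $E_0=0$ and $U(u)$ commutes with $U(t)$,
\begin{equation}
(e^{-iH_0u}-1)\,U(t)|0\rangle=U(t)Q|0\rangle-QU(t)|0\rangle .
\label{comm}
\end{equation}
The first vector on the right has the squared norm $2-2\,{\rm Re}\,U_{00}(u)$. For the second, we apply (\ref{mtp}) to $\Phi_{mn}=|\langle m|QU(t)|n\rangle|^2$. Its mean squared norm is thus $\overline{\|Q^\dagger|0\rangle\|^2}=2-2\,{\rm Re}\,\overline{U_{00}(u)}$.

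If $(\Gamma+v)u<1$, then $g$ has no zero in $[0,u]$ by (\ref{surv}), so $1-g\leq1-g^2$. With (\ref{Unn}) we obtain $1-{\rm Re}\,\overline{U_{00}(u)}\leq C(\Gamma+v)u$, which is trivially true for larger $u$ as well. Hence (\ref{comm}) implies
\begin{equation}
\sum_n\overline{|U_{n0}(t)|^2}\,(1-\cos E_nu)\leq C(\Gamma+v)u .
\end{equation}
The average of $1-\cos E_nu$ over $u\in[0,2/\Omega]$ is at least $1/2$ when $|E_n|\geq\Omega$. By translation invariance, we conclude for every level $m$ in $I$ and every $t$ that
\begin{equation}
\sum_{n\ {\rm far}}\overline{|U_{nm}(t)|^2}\leq C\,\frac{\Gamma+v}{\Omega}.
\label{tail}
\end{equation}

The $p_n$ depend on $\rho$ only through the $\rho_{mm}$. We apply \mref{main2} to the states $|m\rangle$ and to the projector onto the far levels. With (\ref{tail}), this gives
\begin{equation}
\sum_{n\ {\rm far}}p_n(t)\leq C\,\frac{\Gamma+v}{\Omega}+Cvt(1+\Gamma t).
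\label{ptail}
\end{equation}

\subsection{Smoothness of $p_n$}

By (\ref{conv}),
\begin{align}
p_n(t)&=\sigma^2\sum_w\rho_{n_0n_0}F_{|n-n_k|}\,|h_w(E_n)|^2,\\
h_w(E)&:=\int_0^tdu\,e^{iEu}g(t-u)\,a_w(u).
\end{align}
In the norm of $L^2(\mathbb R)$, Plancherel's theorem gives $\|h_w\|^2\leq2\pi\int_0^t|a_w|^2$ and $\|h_w'\|\leq t\|h_w\|$. The total variation of $|h_w|^2$ is thus at most $4\pi t\int_0^t|a_w|^2$, and its maximum is at most half as large. The sequence $F_{|n-n_k|}$ has maximum $1$ and total variation $2$. Summing over $w$, we obtain
\begin{equation}
\sum_n|p_{n+1}-p_n|\leq8\pi\sigma^2t^2=4\Gamma Dt^2 .
\end{equation}
Therefore $\sum_np_nA_{nn}$ differs from $\sum_np_n\hat A_n$ by at most $4\ell\Gamma Dt^2$. By \mref{mc}, the modulus of the latter sum is at most $\epsilon$ plus the left hand side of (\ref{ptail}). With (\ref{Btoe}) and \mref{main2}, this proves \mref{relax}.

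\section{Derivation of Eqs.~($\mbox{m}$\ref{late}) and ($\mbox{m}$\ref{ex})}
\label{s5}

The central quantity is
\begin{equation}
y_n(t):=\max_m|U_{mn}(t)|^2,\qquad y(t):=\overline{y_n(t)},
\end{equation}
where $y(t)$ is independent of $n$. We first show that, at every time $t$,
\begin{equation}
\overline{\Aobs(t)^2}\leq C\Big[\epsilon+\theta+\frac{\Gamma+v}{\Omega}+y(t)\Big].
\label{point}
\end{equation}
Then we bound the time average of $y(t)$.

By convexity, it suffices to consider a pure state $\psi=\sum_\alpha c_\alpha|\alpha\rangle$, where Greek indices label the finitely many levels in $I$. The distribution of $H$ is invariant under $H_{mn}\mapsto\varsigma_m\varsigma_nH_{mn}$ for any signs $\varsigma_n=\pm1$. Hence $\Aobs(t)$ has the same distribution as
\begin{equation}
\sum_{\alpha mn\beta}\varsigma_\alpha\varsigma_m\varsigma_n\varsigma_\beta\;c_\alpha^\ast U_{m\alpha}^\ast A_{mn}U_{n\beta}\,c_\beta ,
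\label{signs}
\end{equation}
where the signs are uniformly random and independent of each other and of $H$. Products of signs over different sets of indices are orthonormal. We treat the terms with $m=n$ and $m\neq n$ separately.

\subsection{Diagonal part of the observable}

The terms with $m=n$ add up to $\sum_{\alpha\beta}\varsigma_\alpha\varsigma_\beta c_\alpha^\ast c_\beta Z_{\alpha\beta}$, where $Z_{\alpha\beta}:=\sum_nA_{nn}U_{n\alpha}^\ast U_{n\beta}$. Averaging over the signs and then over $H$ shows that their mean square is at most $3\max_{\alpha\beta}\overline{|Z_{\alpha\beta}|^2}$.

Fix $\alpha$ and $\beta$, and abbreviate $Z:=Z_{\alpha\beta}$, $\zeta_n:=U_{n\alpha}^\ast U_{n\beta}$, and $Y:=(y_\alpha+y_\beta)/2$. Then $|Z|\leq\sum_n|\zeta_n|\leq1$ and
\begin{equation}
|\zeta_n|\leq(|U_{n\alpha}|^2+|U_{n\beta}|^2)/2\leq Y .
\label{zeta}
\end{equation}
Fix also $j\in\{1,\dots,\ell\}$. Suppose that neither $n$ nor $n+j$ belongs to $\{\alpha,\beta\}$. Exchanging these two labels in $H$ then exchanges $\zeta_n$ with $\zeta_{n+j}$, and changes $Z$ by at most $4Y$. Therefore
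\begin{multline}
\big|\overline{\zeta_{n+j}Z^\ast}-\overline{\zeta_nZ^\ast}\big|\leq4\,\overline{|\zeta_{n+j}|Y}\\
+\int|\zeta_n|\;d|\mathbb P^{n,n+j}-\mathbb P| .
\label{swap}
\end{multline}
For the at most four remaining values of $n$, the left hand side is at most $2y(t)$.

The measure $|\mathbb P^{n,n+j}-\mathbb P|$ is the image of $|\mathbb P^{0,j}-\mathbb P|$ under ${\cal S}^n$. By unitarity, it follows that
\begin{multline}
\sum_n\int|U_{n\alpha}|^2\,d|\mathbb P^{n,n+j}-\mathbb P|\\
=\int\sum_n|U_{0,\alpha-n}|^2\,d|\mathbb P^{0,j}-\mathbb P|\leq\theta,
\end{multline}
and likewise for $\beta$. With (\ref{zeta}), the sum over all $n$ of the left hand side of (\ref{swap}) is thus at most $12y(t)+\theta$.

We use this in $\overline{|Z|^2}=\sum_nA_{n+j,n+j}\overline{\zeta_{n+j}Z^\ast}$ and average over $j$:
\begin{equation}
\overline{|Z|^2}\leq\sum_n|\hat A_n|\,\overline{|\zeta_n|}+12y(t)+\theta .
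\end{equation}
By \mref{mc}, (\ref{tail}), and (\ref{zeta}), the sum is at most $\epsilon+C(\Gamma+v)/\Omega$. The diagonal part therefore obeys (\ref{point}).

\subsection{Off-diagonal part of the observable}

Here we fix $H$, average only over the signs, and put $\eta:=\sum_\alpha|c_\alpha|^2y_\alpha\leq1$. The off-diagonal part of $A$ has norm at most $2$. The diagonal part of $U$ maps $\psi$ to a vector of norm at most $\sqrt\eta$. Omitting the terms with $m=\alpha$ or $n=\beta$ thus changes the off-diagonal part of (\ref{signs}) by at most $6\sqrt\eta$.

What remains is the sum over $\alpha\neq m\neq n\neq\beta$, which splits into the following cases. We may restrict $m$ and $n$ to a finite range and remove the restriction at the end. Throughout, we use that the rows and columns of $A$ and $U$ have norm at most $1$.

(i) All four indices differ. At most $24$ terms share the same product of signs, so the mean square is at most
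\begin{equation}
24\sum_{\alpha mn\beta}|c_\alpha c_\beta|^2\,y_\alpha\,|A_{mn}U_{n\beta}|^2\leq24\eta .
\end{equation}

(ii) $\alpha=\beta$. By convexity in the weights $|c_\alpha|^2$, the mean square is at most
\begin{equation}
2\sum_\alpha|c_\alpha|^2\sum_{mn}y_\alpha\,|A_{mn}U_{n\alpha}|^2\leq2\eta .
\end{equation}

(iii) $m=\beta$ and $n\neq\alpha$. The product of signs is $\varsigma_\alpha\varsigma_n$. By the Cauchy-Schwarz inequality in $\beta$, the mean square is at most
\begin{equation}
2\sum_{\alpha n}|c_\alpha|^2y_\alpha\Big[\sum_\beta|A_{\beta n}U_{n\beta}c_\beta|\Big]^2\leq2\eta .
\end{equation}
The terms with $n=\alpha$ and $m\neq\beta$ give the complex conjugate sum.

(iv) $m=\beta$ and $n=\alpha$. The signs cancel, and the squared modulus is at most
\begin{equation}
\Big[\sum_{\alpha\beta}|c_\alpha|^2y_\alpha|A_{\beta\alpha}|^2\Big]\Big[\sum_{\alpha\beta}|c_\beta U_{\alpha\beta}|^2\Big]\leq\eta .
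\end{equation}

Since $\overline\eta=y(t)$, the off-diagonal part has a mean square of at most $Cy(t)$. This completes the proof of (\ref{point}).

\subsection{Time average of $y(t)$}

We first bound $y(u)$ at early times. Apply \mref{main2} to $\rho=|0\rangle\langle0|$ and the observables $\sum_m\varsigma_m|m\rangle\langle m|$. Averaging its square over the signs gives
\begin{equation}
\overline{\sum_m\big[|U_{m0}|^2-g^2\delta_{m0}-p_m\big]^2}\leq Cv^2u^2(1+\Gamma u)^2 .
\end{equation}
By (\ref{Pnm}), $p_m\leq\min(1,v^2u^2)\leq vu$. Hence
\begin{equation}
y(\pm u)\leq g(u)^2+Cvu(1+\Gamma u),\quad u\geq0 .
\label{early}
\end{equation}
For the negative sign we used that $-H$, with the labels $n\mapsto-n$, is an ensemble of the same kind with the same $g$.

Next we transfer this information to late times. Take arbitrary times $t_1,\dots,t_N$. Let $z_i:=y_0(t_i)$, let $m_i$ be a level at which this maximum is attained, and put
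\begin{equation}
\phi_i:=U_{m_i0}(t_i)\,U(-t_i)|m_i\rangle .
\end{equation}
Then $\langle0|\phi_i\rangle=z_i$, and so
\begin{equation}
\Big[\sum_iz_i\Big]^2\leq\Big\|\sum_i\phi_i\Big\|^2
\leq\sum_{ij}\sqrt{z_iz_j}\,|U_{m_im_j}(t_i-t_j)| .
\end{equation}
The last modulus is symmetric in $i$ and $j$, and $\sqrt{z_iz_j}\leq(z_i+z_j)/2$. The right hand side is therefore at most
\begin{equation}
\sum_{ij}\sum_m|U_{m0}(t_j)|^2\sqrt{y_m(t_i-t_j)} .
\end{equation}
By (\ref{mtp}) and unitarity, the sum over $m$ has the same average as $\sqrt{y_0(t_i-t_j)}$. Jensen's inequality now yields
\begin{equation}
\Big[\sum_iy(t_i)\Big]^2\leq\sum_{ij}\sqrt{y(t_i-t_j)} .
\end{equation}

The function $y$ is continuous. Taking equidistant $t_i$ in $[t_0,t_0+T]$ and letting $N\to\infty$, we obtain
\begin{equation}
\Big[\frac1T\int_{t_0}^{t_0+T}\!\!dt\,y(t)\Big]^2\leq\frac1T\int_{-T}^{T}\!du\,\sqrt{y(u)}\leq C\lambda(T),
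\end{equation}
where the last step uses (\ref{early}). Together with (\ref{point}), this proves \mref{late}.

\subsection{The sparse example}

Here $\sigma^2=qv^2$, while $F_k=1$ for $k\leq B$ and $F_k=0$ otherwise. The first two relations in \mref{ex} follow from \mref{gw} and $\sum_{k>B}k^{-2}\leq1/B$.

Both $\mathbb P$ and $\mathbb P^{0,j}$ are product measures, so $\|\mathbb P^{0,j}-\mathbb P\|$ is at most the sum of the corresponding norms for the single elements. Two diagonal elements are shifted by $\pm jD$, and each contributes at most $jD/v$. At most $4j$ independent off-diagonal elements enter or leave the band, and each contributes $2q$. All other factors agree. This gives the bound on $\theta$ in \mref{ex}.

\end{document}
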